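\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tot}{{\textstyle\int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Classification of global Fukaya categories]{Global Fukaya categories: classification over an arbitrary base}
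\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev associates a bundle of Fukaya categories to a Hamiltonian fibration with monotone fiber, and shows that it distinguishes the $S^2$ fibrations over $S^4$. We classify these bundles up to concordance, in characteristic zero, over every compact base and for every fiber with semisimple quantum cohomology. The invariants are a Seidel class of degree two and the eigenvalues of fiberwise quantum multiplication by the vertical first Chern class. For the fiber $S^2$ and rational coefficients they amount to $w_2$ and the rational class $p_1$. In odd characteristic $p$ the classification holds up to homotopy dimension $2p+1$, and fails in dimension $2p+2$. Without assuming semisimplicity, we show that the universal bundle is non-trivial for every monotone toric manifold over any field, and every flag variety in characteristic zero, unless the Fukaya category vanishes.
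\end{abstract}
\maketitle

\section{Introduction}
Let $M\hookrightarrow P\to X$ be a Hamiltonian fibration with closed, connected, positively monotone fiber. In \cite{SavI} Savelyev assembles the Fukaya categories of the fibers into a functor
\[
F_{P,k}:\Delta(X)\to wA_\infty Cat^{\Z_2}_k .
\]
Its source is the category of smooth simplices of $X$. Its target consists of strictly unital, $\Z_2$ graded $A_\infty$ categories over $k$ and their quasi-equivalences. There is also a universal version $F_k$ over $B\Ham(M)$. Two such functors are \emph{concordant} if they are the two ends of a functor on $\Delta(X\times[0,1])$. A functor concordant to a constant one is \emph{null-concordant}.

The main theorem of \cite{SavII} concerns $M=S^2$. It says that $F_\Z$ and $F_\Q$ are not null-concordant, and that the concordance class of $F_{P,\Q}$ determines $P$ when $X=S^4$. Here we find exactly what this concordance class remembers, for any base.

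Throughout, $X$ is a compact connected manifold, possibly with boundary, so that every finite connected homotopy type occurs. Unless stated otherwise $k$ is a field, and cohomology has coefficients in $k$. Recall that $\Ham(S^2)\simeq SO(3)$.

\begin{theorem}\label{thm:sphere}
Let $P,P'$ be Hamiltonian $S^2$ fibrations over $X$. Then $F_{P,\Q}$ and $F_{P',\Q}$ are concordant if and only if
\[
w_2(P)=w_2(P')\in H^2(X;\Z_2)\quad\text{and}\quad p_1(P)=p_1(P')\in H^4(X;\Q).
\]
In particular, if $X$ is orientable of dimension at most $4$ and $k=\Z$ or $\Q$, then the concordance class of $F_{P,k}$ determines $P$. For $k=\Q$ and $X=S^5$ it does not.
\end{theorem}

\subsection{Classification for semisimple fibers}
Let $QH(M)$ be the quantum cohomology over $k$, with Novikov variable set to $1$. We call an algebra \emph{semisimple} if it is even and is a finite product of finite separable field extensions of $k$. Suppose that $QH(M)$ is semisimple. Its part seen by Lagrangian branes $L$ is
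\[
R=QH(M)\Big/\bigcap_L\ker\big(\CO^0_L:QH(M)\to HF(L,L)\big),
\]
where $\CO^0_L$ is the length zero closed-open map. We will check that $R=HH^*(\Fuk(M))$. Thus the autoequivalences of $\Fuk(M)$ act on $R$, through a finite group $\Gamma$.

We attach two kinds of classes to $P$. First, apply the Seidel homomorphism $S:\pi_1\Ham(M)\to QH(M)^\times$ of \cite{Seidel} to the primary obstruction of $P$, which lies in $H^2(X;\pi_1\Ham(M))$. Projecting to $R$ gives
\[
S(P)\in H^2(X;R^\times).
\]
Second, let $QH(P)$ be $H^*(P)$ with the fiberwise quantum product, and let $c\in QH(P)$ be the first Chern class of the vertical tangent bundle. By Lemma \ref{lem:split} there is a canonical algebra isomorphism $QH(P)\cong H^*(X)\otimes QH(M)$. Write the image of $c$ in $H^*(X)\otimes R$ as
\[
\sum_{j\ge0}\lambda_j(P),\qquad \lambda_j(P)\in H^{2j}(X;R).
\]
The components of this sum in the field factors of $R$ are eigenvalues of quantum multiplication by $c$. For $M=S^2$ they are $\pm\sqrt{4+p_1}$. The following is our main result.

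\begin{theorem}\label{thm:main}
Suppose that $QH(M)$ is semisimple. Suppose that $k$ has characteristic $0$, or that it has odd characteristic $p$ and $X$ is homotopy equivalent to a complex of dimension at most $2p+1$. Let $P,P'$ be Hamiltonian $M$ fibrations over $X$. Then $F_{P,k}$ and $F_{P',k}$ are concordant if and only if there is $\gamma\in\Gamma$ with
\[
\gamma S(P)=S(P')\quad\text{and}\quad\gamma\lambda_j(P)=\lambda_j(P')\ \text{ for all }j\ge2 .
\]
\end{theorem}

A $PU(n)$ bundle has a primary obstruction in $H^2(X;\Z_n)$. It also has rational Chern classes $c_2,\dots,c_n$, since $H^*(BPU(n);\Q)=H^*(BSU(n);\Q)$.

\begin{corollary}\label{cor:proj}
Let $P,P'$ be $\CP^{n-1}$ bundles over $X$ with structure group $PU(n)$, $n\ge2$. Then $F_{P,\Q}$ and $F_{P',\Q}$ are concordant if and only if the rational Chern classes agree and, when $n$ is even, the primary obstructions agree modulo $2$.
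\end{corollary}

The dimension bound in Theorem \ref{thm:main} is optimal. Past it, the global Fukaya category detects bundles whose characteristic classes all vanish.

\begin{theorem}\label{thm:torsion}
For each odd prime $p$ there is a Hamiltonian $S^2$ fibration $P$ over a $4$-connected $X$, homotopy equivalent to a complex of dimension $2p+2$, with the following properties. Over $\Q$ and over $\mathbb F_p$, the classes $S(P)$ and $\lambda_j(P)$, $j\ge1$, are trivial. The functor $F_{P,\Q}$ is null-concordant, but $F_{P,\mathbb F_p}$ is not.
\end{theorem}

\subsection{Method of the grading class}
A $\Z_2$ graded $A_\infty$ category has a Hochschild class $\kappa$, which obstructs lifting the grading to $\Z$. We use this class for the total category of the family $F_P=F_{P,k}$. We obtain an $H^*(X)$-algebra $HH^*(F_P)$ with an element $\kappa(F_P)$, and this pair is a concordance invariant. It can be computed without any semisimplicity assumption. Let $W\in HH^*(F_P)$ act on each brane $L$ by its count $W(L)\in k$ of Maslov index $2$ disks.

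\begin{theorem}\label{thm:CO}
For any $M$, $P$ and any field $k$ there is a unital homomorphism of $H^*(X)$-algebras $\CO_P:QH(P)\to HH^*(F_P)$ with
\[
\CO_P(c)=W+\epsilon\,\kappa(F_P).
\]
The sign $\epsilon$ is fixed by orientation conventions and is independent of $P$. At a point of $X$, the map $\CO_P$ restricts to the closed-open map $\CO:QH(M)\to HH^*(\Fuk(M))$. If $\CO$ is an isomorphism then so is $\CO_P$.
\end{theorem}

\subsection{An application to torus actions}
The non-triviality statement of \cite{SavII} extends as follows.

\begin{theorem}\label{thm:torus}
Suppose that $HF(L,L)\ne0$ for some brane $L$, and $\dim M>0$. Then $F_k$ is not null-concordant in each of the following cases.
\begin{enumerate}
\item $M$ is toric, and $k$ is any field.
\item $k$ has characteristic $0$, and $M$ has a Hamiltonian torus action for which the sum of the isotropy weights is non-zero at every fixed point. This includes all monotone flag varieties.
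\item $k$ has characteristic $0$, $\CO$ is injective, and $M$ has a non-trivial Hamiltonian circle action.
\end{enumerate}
If one of these holds for $k=\Q$, then $F_\Z$ is not null-concordant either.
\end{theorem}

For fibers that are not semisimple we obtain only invariants, and do not claim that they are complete. Nor do we give a general classification over $\Z$.

\subsection{Earlier work}
The proof in \cite{SavII} computes one product $\mu^4$ by means of quantum Maslov classes. We do not use that computation. Oh and Tanaka \cite{OT} construct coherent actions in the Liouville setting. On the closed string side there are the quantum characteristic classes of \cite{SavQC}, computed for flag varieties by Chow \cite{Chow}. Teleman \cite{Teleman} describes group actions on Fukaya categories in terms of equivariant mirrors, and Theorem \ref{thm:main} is in the spirit of that picture.

For $X$ a point, the formula of Theorem \ref{thm:CO} is not new. Its length zero part is due to Auroux, Kontsevich and Seidel \cite{Auroux,Sheridan}. The class $\kappa$ is familiar from noncommutative Hodge theory \cite{CLT,Hugtenburg}, and Kim \cite{Kim} identifies $\CO(c_1-W)$ as the obstruction to an infinitesimal grading. What we add is the formula for families, and the fact that $\kappa$ then classifies. Lemma \ref{lem:HH} adapts an argument of Moore and Segal \cite{MS}. Spectra of fiberwise quantum products are also studied by Cotti \cite{Cotti}.

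\tableofcontents

\section{Preliminaries}
\subsection{The functor $F_P$}
Branes are the oriented spin monotone Lagrangians of \cite{SavI}, with all spin structures allowed. The category $\Fuk(M)$ is the orthogonal sum of its parts with fixed $W(L)$, and orientation conventions are as in \cite{Sheridan}. One may also allow rank one local systems throughout; the statements and proofs are the same. We use the following from \cite{SavI}, see also \cite{SavII}.

\begin{itemize}
\item A choice of perturbation data gives a cohomologically unital category $F^{raw}_P(\Sigma)$ for each simplex $\Sigma:\Delta^n\to X$. Its objects are branes in the fibers over the vertices. Its morphism complexes are generated by flat sections of Hamiltonian connections over the edges. Inclusions of faces give full embeddings, which are quasi-equivalences.
\item Let $\mathcal R_d$ be the moduli space of disks $\cS_r$ with $d+1$ boundary punctures. The map $\mu^d$ counts pairs $(r,v)$, with $v$ a holomorphic section of $\widetilde\cS_r=(\Sigma\circ u_r)^*P$. The maps $u_r:\cS_r\to\Delta^n$ send boundary components to vertices and ends to edges, compatibly with gluing.
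\item There is a natural quasi-equivalence $F^{raw}_P\to F_P$. The concordance class of $F_P$ is independent of choices, and is pulled back from $B\Ham(M)$.
\end{itemize}
We take the almost complex structure along a boundary component labeled $L$ to be a fixed generic $J_L$. A concordance over $\Z$ gives one over $\Q$ by tensoring, so the statements over $\Z$ follow from those over $\Q$.

\subsection{Families of dg categories}
All dg categories are $\Z_2$ graded. They form a left proper combinatorial model category, with the quasi-equivalences as weak equivalences \cite[Proposition A.3.2.4]{HTT}. Let $\cY$ be the classifying space of the category of quasi-equivalences. A \emph{family} over a small category $J$ is a functor from $J$ to this category. We need three known results.

\begin{enumerate}
\item The space of families over $J$, with natural quasi-equivalences inverted, is $\mathrm{Map}(|J|,\cY)$ \cite[Proposition 1.3.4.25]{HA}. We refer to this as \emph{rectification}.
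\item The bar-cobar construction gives a functor $U$ from strictly unital $A_\infty$ categories to dg categories, with a natural quasi-equivalence $\cC\to U\cC$ \cite{COS}. Only the parity of degrees enters this construction.
\item The double loop space $\Omega^2(\cY,\cC)$ is the space $GL_1CC^*(\cC)$ of self-equivalences of the diagonal bimodule. Hence
\begin{equation}\label{eq:Toen}
\pi_2(\cY,\cC)=HH^{ev}(\cC)^\times,\qquad \pi_i(\cY,\cC)=HH^{i\bmod2}(\cC)\quad(i\ge3).
\end{equation}
The group $\pi_1(\cY,\cC)$ of autoequivalences acts on these in the natural way. This is due to To\"en \cite[Section 8]{Toen}; see \cite[Section 5]{Dyck} for the $\Z_2$ graded theory.
\end{enumerate}

So a functor $F:\Delta(X)\to wA_\infty Cat^{\Z_2}_k$ has a classifying map $cl(F):X\simeq|\Delta(X)|\to\cY$, induced by $UF$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:conc}
Two functors $F_0,F_1$ are concordant if and only if $cl(F_0)$ and $cl(F_1)$ are homotopic.
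\end{lemma}

\subsection{The grading class}
Let $\cC$ be a $\Z_2$ graded $A_\infty$ category. Lift the grading of each morphism space arbitrarily to $\Z$. Then $\mu^d=\sum_m\mu^d_{(m)}$, where $\mu^d_{(m)}$ has degree $2-d-2m$.

\begin{definition}
The \emph{grading class} is $\kappa(\cC)=\big[\sum_{d,m}m\,\mu^d_{(m)}\big]\in HH^{ev}(\cC)$.
\end{definition}

\begin{lemma}\label{lem:kappa}
This class is well defined, and is preserved by restriction along cohomologically full and faithful functors. Moreover $2\kappa=[\sum_d(2-d)\mu^d]$.
\end{lemma}
\begin{proof}
The sum $\sum q^m\mu_{(m)}$ is an $A_\infty$ structure over $k[q^{\pm1}]$. Its derivative at $q=1$ is therefore a cocycle. Given $\Phi:\cC\to\cC'$, define $\Phi_{(m)}$ in the same way. Then $\sum q^m\Phi_{(m)}$ is a functor. Differentiating its equation shows that the images of the two cocycles in $CC^*(\cC,\Phi^*\cC')$ differ by the coboundary of $\pm\sum m\Phi_{(m)}$. This proves the claim about restriction, and $\Phi=id$ gives independence of the lift. Finally, the bracket of the degree operator with $\mu$ is $\sum(2-d-2m)\mu^d_{(m)}$, which is thus exact.
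\end{proof}

\subsection{Hochschild cohomology of a family}\label{sec:HHfamily}
The following goes back to Gerstenhaber and Schack \cite{GS}. Let $I$ be a poset with connected, finite dimensional nerve $|I|$. Let $G$ be a diagram over $I$ of $A_\infty$ categories and strict quasi-equivalences $G_{ii'}$. The \emph{total category} $\tot G$ has objects $(i,L)$ with $L\in G(i)$, and
\[
\hom((i,L),(i',L'))=\begin{cases}\hom_{G(i')}(G_{ii'}L,L')&i\le i',\\0&\text{otherwise.}\end{cases}
\]
Operations are computed in the category with the largest index. Put $HH^*(G)=HH^*(\tot G)$ and $\kappa(G)=\kappa(\tot G)$.

A natural quasi-equivalence of diagrams, possibly consisting of $A_\infty$ functors, induces a quasi-equivalence of total categories. So it preserves this ring and this class. Cochains also pull back along maps of posets, preserving products and $\kappa$.

For a dg diagram, a normalized simplicial $n$-cochain $a$ defines the Hochschild cochain
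\[
(x_1,\dots,x_n)\mapsto\pm a(i_0,\dots,i_n)\,x_1\cdots x_n .
\]
This is a map of dg algebras, and it makes $HH^*(G)$ an $H^*(|I|)$-algebra, naturally in $G$ and $I$. For an $A_\infty$ diagram we transport this structure from a dg model.

\begin{lemma}\label{lem:ss}
\begin{enumerate}
\item The ring $HH^*(G)$ has a finite multiplicative filtration, with spectral sequence $E_2=H^*(|I|;\mathcal{HH})$. Here $\mathcal{HH}$ is the local system $i\mapsto HH^*(G(i))$.
\item As an $H^*(|I|)$-module, $HH^*(G)$ is the hypercohomology of the presheaf $\mathcal H(i)=CC^*(\tot G|_{I_{\le i}})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter cochains by the number of strict steps in the sequence of indices. Write $B_{ii'}$ for the graph bimodule of $G_{ii'}$. The $n$th graded piece is the product, over $i_0<\dots<i_n$, of the bar complexes for
\[
\mathrm{RHom}\big(B_{i_0i_1}\otimes^{\mathbb L}\dots\otimes^{\mathbb L}B_{i_{n-1}i_n},\,B_{i_0i_n}\big)[-n].
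\]
The tensor product is quasi-isomorphic to the invertible bimodule $B_{i_0i_n}$. So this factor has cohomology $HH^{*-n}(G(i_0))$. The next differential omits one index, and is the simplicial coboundary. This proves (1).

The limit of $\mathcal H$ is $CC^*(\tot G)$. Sorting cochains by their last index gives $\mathcal H(i)=\prod_{i'\le i}V_{i'}$ as a graded presheaf, so this is also the derived limit. The same holds for $i\mapsto C^*(|I_{\le i}|)$. The latter is a multiplicative resolution of the constant presheaf $k$, and it acts on $\mathcal H$ in a dg model. This proves (2).
\end{proof}

In particular, the kernel of restriction $HH^*(G)\to HH^*(G(i))$ is nilpotent. If $I$ is finite and $G$ is constant with value $\cC$, then pull-back from a point and (1) give
\begin{equation}\label{eq:const}
HH^*(G)=H^*(|I|)\otimes HH^*(\cC),\qquad\kappa(G)=1\otimes\kappa(\cC).
\end{equation}

Now fix a smooth triangulation of $X$ with ordered vertices, and let $I\subset\Delta(X)$ be its poset of simplices. For $F$ on $\Delta(X)$, define $HH^*(F)$ and $\kappa(F)$ using $UF|_I$. By Lemma \ref{lem:conc} and rectification, this pair is a concordance invariant. For $F=F_P$ it may be computed from $F_P^{raw}|_I$.

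\subsection{Fiberwise quantum cohomology}
The product on $QH(P)$ counts holomorphic spheres contained in fibers, see \cite{AS,Lu,McDuff}. It is associative, graded commutative, $H^*(X)$-linear, and natural under pull-back. It differs from the cup product by terms of lower degree. By naturality it makes sense over any finite complex.

We will often use the lifting property of a semisimple algebra $A$. If $B\to B'$ is a surjection of commutative $k$-algebras with nilpotent kernel, then every homomorphism $A\to B'$ lifts uniquely to $B$.

\begin{lemma}\label{lem:split}
If $QH(M)$ is semisimple, there is a unique isomorphism of $H^*(X)$-algebras $H^*(X)\otimes QH(M)\to QH(P)$ which restricts to the identity on each fiber.
\end{lemma}
\begin{proof}
Suppose that restriction to a fiber is onto. By Leray--Hirsch its kernel is generated by $H^{>0}(X)$, so is nilpotent. The lifting property gives a unique section $\iota:QH(M)\to QH^{ev}(P)$, and Leray--Hirsch gives the claim.

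We prove surjectivity by induction on cells, working on each component. Attach a cell $D^m$ to a complex over which $\iota$ exists, and trivialize $P$ over $D^m$. By uniqueness of lifts, the pull-back of $\iota(a)$ to $S^{m-1}\times M$ is $1\otimes a$. This class extends to $D^m\times M$. So $\iota(a)$ extends by Mayer--Vietoris.
\end{proof}

\section{Outline}
We state three further ingredients, and deduce the classification from them and Theorem \ref{thm:CO}. In this section $k$ does not have characteristic $2$.

\subsection{The algebraic classification}
Let $\cC$ be a dg category for which $R=HH^*(\cC)$ is semisimple. Let $Y$ be the component of $\cC$ in $\cY$, and $\widetilde Y$ its universal cover. A \emph{marking} of a family $G$ over a poset $I$ is a lift of its classifying map to $\widetilde Y$. It identifies $\mathcal{HH}$ with the constant system $R$.

The spectral sequence of a marked family has $E_2=H^*(|I|)\otimes R$. Its differentials vanish on $H^*(|I|)$. They vanish on $R$ too, since a semisimple algebra has no non-zero derivations into its modules. So $HH^*(G)\to R$ is onto, and the lifting property gives a canonical algebra isomorphism
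\begin{equation}\label{eq:splitHH}
HH^*(G)\cong H^*(|I|)\otimes R .
\end{equation}
Let $\kappa_j(G)\in H^{2j}(|I|;R)$ be the components of $\kappa(G)$. Let $\beta(G)\in H^2(|I|;R^\times)$ be the pull-back of the fundamental class in $H^2(\widetilde Y;\pi_2\widetilde Y)$. Changing the marking by an autoequivalence changes $\beta$ and all $\kappa_j$ by the induced automorphism of $R$.

\begin{proposition}\label{prop:alg}
Let $I$ be finite. In characteristic $p$, suppose that $|I|$ is homotopy equivalent to a complex of dimension at most $2p+1$. Then two marked families over $I$ give homotopic maps to $\widetilde Y$ if and only if they have the same $\beta$ and the same $\kappa_j$ for all $j\ge2$.
\end{proposition}

\subsection{Two lemmas and immediate consequences}
Suppose now that $QH(M)$ is semisimple, and let $R$ be as in the Introduction.

\begin{lemma}\label{lem:HH}
The map $\CO$ induces an isomorphism $R\cong HH^*(\Fuk(M))$. If $\ker\CO^0_L\subset\ker\CO^0_{L'}$, then in the cohomology category $L'$ is a retract of a finite sum of shifts of $L$.
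\end{lemma}

Take $\cC=U\Fuk(M)$. Since $B\Ham(M)$ is simply connected, its classifying map has a unique based lift to $\widetilde Y$. This marks every $F_P$. The resulting trivialization of $\mathcal{HH}$ is the one given by $\CO$ in each fiber. Indeed, Theorem \ref{thm:CO} over an interval shows that the latter is parallel.

\begin{lemma}\label{lem:Seidel}
We have $\beta(F_P)=S(P)^{\pm1}$, with a sign independent of $P$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use Lemma \ref{lem:split} and \eqref{eq:splitHH} to write
\[
\CO_P:H^*(X)\otimes QH(M)\to H^*(X)\otimes R .
\]
On $QH(M)$ this agrees with the projection to $R$ modulo a nilpotent ideal, hence exactly. By $H^*(X)$-linearity, $\CO_P(c)=\sum\lambda_j(P)$. The class $W$ is a linear combination of idempotents, so it lies in $1\otimes R$. Theorem \ref{thm:CO} now gives
\begin{equation}\label{eq:kl}
\kappa_j(F_P)=\epsilon\,\lambda_j(P),\qquad j\ge1 .
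\end{equation}
By Lemma \ref{lem:conc}, $F_P$ and $F_{P'}$ are concordant exactly when their maps to $\widetilde Y$ are homotopic after a deck transformation. The deck transformations act on $R$ through $\Gamma$. Apply Proposition \ref{prop:alg} and Lemma \ref{lem:Seidel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
We have $QH(M)=\Q[h]/(h^n-1)$ and $c_1=nh$. Since $\CO^0_L(c_1)=W(L)$, the class $h$ acts on a non-zero brane by a rational $n$th root of unity $\zeta$. Each such $\zeta$ occurs. Indeed, the Clifford torus has potential
\[
z_1+\dots+z_{n-1}+(z_1\cdots z_{n-1})^{-1},
\]
and its spin structures correspond to the points with $z_i=\pm1$. Let $L_\zeta$ correspond to the critical point $(\zeta,\dots,\zeta)$. By \cite{Cho,BC2}, $HF(L_\zeta,L_\zeta)$ is the Clifford algebra of a fixed non-zero multiple of the Hessian $\zeta(1+\delta_{ij})$. So $R=\Q$ for odd $n$, and $R=\Q\times\Q$ for even $n$.

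We claim that $\Gamma$ is trivial. Otherwise $n$ is even and some autoequivalence exchanges the two factors. By Lemma \ref{lem:HH}, the two Clifford algebras are then Morita equivalent as ungraded algebras. They come from opposite non-degenerate forms of odd rank. So their centers are $\Q[y]/(y^2-\delta)$ and $\Q[y]/(y^2+\delta)$, for some $\delta\ne0$. These are not isomorphic, since $-1$ is not a square in $\Q$. This proves the claim.

Extend $h$ to $P$ as $c/n$. Classically $h^n+c_2h^{n-2}+\dots+c_n=0$. Quantum corrections lower the degree by multiples of $2n$. Thus $h^{*j}=h^j$ for $j<n$, and restriction to a fiber gives $h^{*n}=h^n+1$. The component $h_\zeta\in H^{ev}(X;\Q)$ of $h$ is therefore the unique solution with constant term $\zeta$ of
\begin{equation}\label{eq:rel}
h_\zeta^n+c_2h_\zeta^{n-2}+\dots+c_n=1 .
\end{equation}
Its degree $2$ part vanishes. For $2\le j\le n$, the degree $2j$ part of $h_1$ is $-c_j/n$ plus a polynomial in $c_2,\dots,c_{j-1}$. So the classes $\lambda_j$, $j\ge2$, and the rational Chern classes determine each other.

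Finally, a generator of $\pi_1PU(n)=\Z_n$ has Seidel element $h^{\pm1}$ \cite{Seidel}. Its image in $R^\times$ is trivial for odd $n$. For even $n$ it is $(1,-1)$, which generates a direct summand $\Z_2$ of $R^\times$. In that case $S(P)$ is equivalent to the primary obstruction modulo $2$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
The first statement is the case $n=2$, where $p_1=-4c_2$. Over a $4$-complex with no $2$-torsion in $H^4(X;\Z)$, the classes $w_2$ and $p_1$ determine an $SO(3)$ bundle \cite{DW}. For $X$ orientable of dimension at most $4$ this group is torsion free, so the rational $p_1$ suffices. Over $S^5$ both classes vanish, while $\pi_4SO(3)=\Z_2$.
\end{proof}

\begin{remark}
The group $\Gamma$ is needed. For $M=S^2$ and $k=\mathbb C$, each of the two summands has one isomorphism class of non-zero objects. Their endomorphism algebras are isomorphic Clifford algebras, formal by separability. So $\Gamma=\Z_2$, and the $S^2$ fibrations over $S^4$ with opposite values of $p_1$ give concordant functors over $\mathbb C$.
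\end{remark}

\section{Construction of the closed-open map}\label{sec:CO}
Here we prove Theorem \ref{thm:CO}, except for the formula for $\CO_P(c)$. The bundle $P$ is trivial over each simplex. So every equation below is an inhomogeneous Cauchy--Riemann equation for maps to $M$, and the transversality, gluing and orientation theory is that of \cite[Section 2]{Sheridan}.

\subsection{The constraints}
Attach an open collar to $X$, and extend $P$ to a manifold $P^+$ of dimension $N$. For a closed simplex $\sigma\in I$ let $P_\sigma=P|_\sigma$, and put
\[
\mathcal K(\sigma)=C_{N-*}(P^+,P^+\setminus P_\sigma).
\]
We use smooth singular chains, twisted by the orientation system and transverse to $P_{\sigma'}$ for all $\sigma'\in I$. We may restrict to a countable set of singular simplices that computes all these homology groups.

By Poincar\'e--Lefschetz duality, the presheaf $\mathcal K$ is quasi-isomorphic to $\sigma\mapsto C^*(P_\sigma)$. Its hypercohomology is thus $H^*(P)$, with the usual $H^*(X)$-module structure. A cycle of $(P^+,P^+\setminus P)$ gives a global section, representing its dual class.

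\subsection{The moduli spaces}
Let $\mathcal R_{d,1}$, $d\ge0$, be the space of disks with $d+1$ boundary punctures and one interior point $z$. Its compactification consists of trees of disks, one of which carries $z$.

Take objects $L_0,\dots,L_d$ of $F^{raw}_P(\sigma)$ with a common value of $W$. Map the universal curve to the face of $\sigma$ spanned by their vertices, sending boundary components to vertices and ends to edges. On the pull-back of $P$, choose Hamiltonian connections and fiberwise almost complex structures. We require compatibility with gluing, and we use the data of $F^{raw}_P$ on components without $z$.

These choices can be made by induction on $d$, because the spaces of maps to a simplex, of connections, and of almost complex structures are contractible. We make them depend only on $L_0,\dots,L_d$, so that they are compatible with faces.

For a singular simplex $\tau$, let $\CO_\sigma(\tau)\in CC^*(F^{raw}_P(\sigma))$ count rigid holomorphic sections $v$ with $v(z)$ constrained to $\tau$. The count is zero if $\tau$ misses $P_\sigma$. Generic data make the moduli spaces regular.

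By monotonicity, a sphere or disk bubble lowers the index of the rest of the curve by at least $2$. So bubbles that do not carry the constraint cannot occur in spaces of dimension at most $1$. A tree of spheres carrying the constraint reduces to a chain of simple spheres, and this also has codimension at least $2$. The boundary of a one dimensional space therefore comes from $\partial\tau$ and from breaking into two disks. The broken curves give the Hochschild differential.

Thus $\CO_\sigma$ is a chain map. A Hochschild cochain of $F^{raw}_P(\sigma)$ restricts to one of $\tot F^{raw}_P|_{I_{\le\sigma}}$, so we get a map of complexes of presheaves
\[
\mathcal K\to\mathcal H .
\]
Let $\CO_P$ be the induced map on hypercohomology.

\subsection{Properties}
The map $\CO_P$ is $H^*(X)$-linear by Lemma \ref{lem:ss}(2). At a vertex it is $\CO$ by construction. For both presheaves, restriction from $\sigma$ to a vertex is a quasi-isomorphism. So if $\CO$ is an isomorphism, then $\mathcal K\to\mathcal H$ is a quasi-isomorphism, and $\CO_P$ is an isomorphism.

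For multiplicativity take two cycles in general position. Use disks with output at $-i$ and interior points at $\pm t$, $0<t<1$, with data chosen as above. As $t\to1$ the two points lie on separate components, and we obtain the cup product of the two cocycles. As $t\to0$ they lie on a sphere attached at one interior point. We map this sphere to the same point of $X$ as its node, so its sections are spheres in a fiber of $P$. This end gives $\CO_P$ of the fiberwise quantum product. The remaining boundary is a Hochschild coboundary. All these cochains are compatible with faces, so the identity holds in $HH^*(F_P)$.

Finally, $\CO_P(1)$ is an idempotent whose restriction to a vertex is $\CO(1)=1$. The kernel of this restriction is nilpotent, so $\CO_P(1)=1$.

\section{The class $\CO_P(c)$ and the grading class}
\subsection{A geometric representative of $\kappa$}
Let $\Lambda$ be the complex determinant of the vertical tangent bundle. The orientation of a brane $L$ trivializes $\Lambda|_L$. Choose generic sections of $\Lambda$ as follows.
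\begin{itemize}
\item For each brane $L$, a section $\eta_L$ on the fiber containing $L$, positive along $L$.
\item For each pair $L,L'$, a section over the corresponding edge, going from $\eta_L$ to $\eta_{L'}$ and non-zero along every generator of $\hom(L,L')$.
\item For each labeled $\cS_r$, a section $\eta_r$ on $\widetilde\cS_r$ which agrees with these over the boundary and the ends, compatibly with gluing.
\end{itemize}
On strips we use the translation invariant extension. As before, the choices depend only on the labels.

Along a generator $x$ the bundle $\Lambda$ is now trivialized, and both Lagrangians have phase zero. So $x$ has an integer Maslov index $\deg x$, lifting its $\Z_2$ degree. For a holomorphic section $v$, let $m(v)$ be the signed number of zeros of $\eta_r\circ v$. This is a relative Chern number. If $v$ is rigid, with inputs $x_1,\dots,x_d$ and output $x_0$, the index formula gives
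\[
\deg x_0-\sum_{i\geq1}\deg x_i=2-d-2m(v).
\]
Hence $\kappa(F_P)$ is represented by the count that defines $\mu^d$, with each $v$ weighted by $m(v)$.

\subsection{Degenerating the data}
The class $\CO_P(c)$ is computed with the constraint $\eta(v(z))=0$, for a generic section $\eta$ of $\Lambda$. We may let $\eta$ depend on the labels and on the point of $\mathcal R_{d,1}$, compatibly with gluing. Indeed such choices form an affine space, and a generic path in it gives a coboundary.

For $d\ge1$ the space $\mathcal R_{d,1}$ consists of pairs $(r,z)$ with $z$ interior to $\cS_r$, modulo translation if $d=1$. Write it as the union of a smaller copy of itself and a collar of the locus $z\in\partial\cS_r$. We use the following data.

\begin{enumerate}
\item[(a)] On the smaller copy, use the data of $F^{raw}_P$ and the sections $\eta_r$, independently of $z$.
\item[(b)] A point of the collar is a triple $(r,b,\rho)$, with $b$ on a boundary component labeled $L$ and $\rho\in[0,\infty)$. Its curve has two parts, joined by a node at $b$. One is a closed disk containing $z$, where we use $J_L$, the section $\eta_L$, and no Hamiltonian term. The other is the \emph{principal part} $\cS_r$. Its data equal those of (a) at $\rho=0$. As $\rho\to\infty$ they develop a long Floer strip separating $b$ from the punctures.
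\end{enumerate}
The piece that breaks off at $\rho=\infty$ is the curve that we use for $d=0$. It is the once punctured disk defining the unit $e_L$, with the closed disk attached. The data on principal parts are chosen generically and compatibly with gluing, by induction on $d$.

Smoothing the node turns these into data of the kind used in Section \ref{sec:CO}. Now let the smoothing parameter tend to zero. No rigid solutions converge to the interface $\rho=0$, since the principal part of the limit would lie in a regular space of negative dimension. The gluing theorem at a transverse boundary node \cite[Section 4]{BC1} then shows that the degenerate data give the same Hochschild classes. For $d=0$ this is the usual proof that $\CO^0_L(c_1)=W(L)$.

\subsection{Finishing the proof of Theorem \ref{thm:CO}}
Let $E$ be the cochain counting the rigid principal parts, including those with $d=0$.

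First impose no constraint at $z$. Region (a) contributes nothing, as $z$ moves freely. In (b), a principal part in a space of dimension $e$ and a closed disk of Maslov index $\nu$ give dimension $e+\nu$. For a rigid curve the disk is therefore constant. Thus $[E]=\CO_P(1)=1$.

Next impose $\eta(v(z))=0$. In (a) we count rigid sections $v$ together with a zero of $\eta_r\circ v$. We orient $\mathcal R_{d,1}$ by the complex orientation of the fiber over $\mathcal R_d$. This agrees with the convention for $\CO$ up to one overall sign $\epsilon$. So (a) contributes $\epsilon\kappa(F_P)$. Stationary strips do not contribute, because the section is non-zero along generators.

In (b) the dimension is now $e+\nu-2$. The closed disk is not constant, since $\eta_L$ has no zeros on $L$. So $e=0$ and $\nu=2$. The Maslov index $2$ disks through the given point of $L$ have count $W(L)$. On each of them $\eta_L$ has one zero, counted with sign. Hence (b) contributes $W\cdot E$, and $\CO_P(c)=\epsilon\kappa(F_P)+W$. \qed

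\section{Proof of Proposition \ref{prop:alg}}
\subsection{The $\kappa_j$ are characteristic classes}
Fix a large integer $N$. Choose a poset $I_0$ with finite dimensional nerve and an $N$-connected map $|I_0|\to\widetilde Y$. By rectification this map classifies a marked family $G_0$. For $2j<N$, the class $\kappa_j(G_0)$ comes from a unique class $\kappa_j\in H^{2j}(\widetilde Y;R)$.

Let $G$ be a marked family over a finite poset $I$ of dimension less than $N$. Its map to $\widetilde Y$ lifts to $|I_0|$. By simplicial approximation there are an iterated subdivision $\phi:I'\to I$ and a map of posets $\psi:I'\to I_0$ such that $G\phi$ and $G_0\psi$ are equivalent as marked families. By naturality, $\kappa_j(G)$ is the pull-back of $\kappa_j$. This proves the ``only if'' part.

\subsection{Families over spheres}
\begin{lemma}\label{lem:inj}
Let $j\ge2$, with $j-1$ non-zero in $k$. Then evaluation of $\kappa_j$ is an injective homomorphism $\pi_{2j}\widetilde Y\to R$.
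\end{lemma}
\begin{proof}
Let $I$ be the face poset of $\partial\Delta^{2j+1}$. Every element of $\pi_{2j}$ is represented by a family $G$ over $I$.

\emph{The case $\cC=k$.} Choose one object in each $G(i)$. The cohomology category of $\tot G$ on these objects is the incidence category $k[I]$, twisted by a class in $H^2(|I|;k^\times)=0$. So $\tot G$ has a strictly unital minimal model with underlying category $k[I]$.

The normalized Hochschild complex of $k[I]$ is the simplicial cochain complex of $|I|$. Thus $\mu^d$ is a simplicial $d$-cochain. It vanishes for odd $d$ by parity, and for $d>2j$ by dimension. The first non-zero $\mu^d$ with $d>2$ is a cocycle. If it is exact, a formal diffeomorphism removes it. We may therefore assume that only $\mu^2$ and $\mu^{2j}$ are non-zero. By Lemma \ref{lem:kappa}, $\kappa$ is then represented by $(1-j)\mu^{2j}$. This lies in the last step of the filtration, and the spectral sequence degenerates, so
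\[
\kappa_j(G)=\pm(1-j)[\mu^{2j}]\in H^{2j}(|I|;k).
\]
If $\kappa_j(G)=0$ we can remove $\mu^{2j}$ too. Then $\tot G$ is quasi-equivalent over $I$ to $k[I]$, the total category of the constant family.

It remains to recover $G$ from $\tot G$. The functor $\tot G|_{I_{\le i}}\to G(i)$ given by $(i',L)\mapsto G_{i'i}L$ is natural in $i$. It is left adjoint to the full inclusion of $G(i)$, so it is the localization at the closed even morphisms which it inverts. Here these are exactly the ones with non-zero cohomology class. The same description applies to the constant family. Hence $G$ is equivalent to the constant family, and its homotopy class is zero.

\emph{The general case.} A finite extension $k'$ of $k$ induces the injection $R\to R\otimes k'$ on $\pi_{2j}$, and preserves $\kappa_j$. So we may assume that $R$ is a product of copies of $k$. Its primitive idempotents $e$ split $\Perf\cC$ into orthogonal summands $\cC_e$, with $HH^*(\cC_e)=k$.

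Passing from $G$ to $\Perf G$ is an isomorphism on $\pi_{2j}$, by \eqref{eq:Toen}. It preserves $\kappa_j$, by Lemmas \ref{lem:kappa} and \ref{lem:ss}. We may thus replace $\cC$ by the Morita equivalent category $\coprod_e\cC_e$.

Given families $G_e$ with fiber $k$, form $G=\coprod_eG_e\otimes\cC_e$. On $\pi_{2j}$ this induces the unit maps $k\to HH^*(\cC_e)$, as one sees on self-equivalences of diagonal bimodules. So every homotopy class arises in this way.

For a dg category, $2\kappa$ is the class of the differential. Therefore
\[
\kappa(G_e\otimes\cC_e)=\kappa(G_e)\otimes1+1\otimes\kappa(\cC_e).
\]
The last term is a scalar, so $\kappa_j(G)=(\kappa_j(G_e))_e$. The first case now applies.
\end{proof}

\subsection{Conclusion}
Choose $m\geq2$ so that $|I|$ is homotopy equivalent to a complex of dimension at most $2m+1$. In characteristic $p$ take $m=p$. For $2\le j\le m$, the injection of Lemma \ref{lem:inj} is a map of vector spaces over the prime field. So it has an additive left inverse $r_j$. The fundamental class and the classes $r_j\kappa_j$ define a map
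\[
\widetilde Y\to K(R^\times,2)\times\prod_{j=2}^mK(\pi_{2j}\widetilde Y,2j).
\]
The odd homotopy groups of $\widetilde Y$ vanish, by \eqref{eq:Toen}. Hence this map is an isomorphism on $\pi_i$ for $i\le2m+1$, and is onto for $i=2m+2$. It is therefore injective on homotopy classes of maps from $|I|$. \qed

\section{Proof of Lemmas \ref{lem:HH} and \ref{lem:Seidel}}
\begin{proof}[Proof of Lemma \ref{lem:HH}]
Since $\CO^0_L(c_1)=W(L)$, branes with different values of $W$ see disjoint sets of field factors of $QH(M)$. So we may fix $W$.

For a finite set $\mathcal L$ of branes put $H=\bigoplus_{L,L'\in\mathcal L}HF(L,L')$. We use the following structure, see \cite[Section 2]{Sheridan}; the proofs work over any field. The algebra $H$ is a graded symmetric Frobenius algebra. The map $\CO^0$ is a unital homomorphism to its graded center, with adjoint $\OC^0:H\to QH(M)$. For dual bases $b_i,b^i$ of $H$ we have the Cardy relation
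\begin{equation}\label{eq:Cardy}
\CO^0\OC^0(a)=\sum_i\pm\,b_i\,a\,b^i .
\end{equation}
This is the length zero part of the annulus identity in the generation criterion.

Write $\ker\CO^0=(1-e)QH(M)$, with $e$ idempotent. By adjointness the image of $\OC^0$ is $eQH(M)$. Choose a homogeneous $a$ with $\OC^0(a)=e$. The tensor $\sum\pm b_ia\otimes b^i$ is central for the outer bimodule structure, by the Frobenius property. It multiplies to $1$ by \eqref{eq:Cardy}. So $H$ is a projective bimodule over itself, and its Hochschild cohomology is its graded center, in length zero.

If $y$ is in the graded center, \eqref{eq:Cardy} gives $y=\pm\CO^0\OC^0(ya)$. So the graded center is $eQH(M)$. The spectral sequence of the length filtration now identifies the Hochschild cohomology of the full subcategory on $\mathcal L$ with $eQH(M)$, via $\CO$.

Suppose that $\CO^0_{L'}(e)=1$ for another brane $L'$. Apply \eqref{eq:Cardy} to $\mathcal L\cup\{L'\}$, with the same $a$. This factors the identity of $L'$ through a finite sum of shifts of objects of $\mathcal L$. Taking $\mathcal L=\{L\}$ gives the second statement. Taking $\mathcal L$ with $\ker\CO^0$ minimal, we see that $\mathcal L$ split-generates. The first statement follows by Morita invariance.
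\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Seidel}]
Both classes are pulled back from the simply connected space $B\Ham(M)$. So it suffices to compute the map $\pi_1\Ham(M)\to\pi_2Y=R^\times$. An element of $R$ is determined by its images in the algebras $HF(L,L)$.

Let $P_g\to S^2$ be clutched by a loop $g$. Let $\Sigma:\Delta^2\to S^2$ have degree one and constant boundary. Evaluation $\pi_2Y\to HF^{ev}(L,L)^\times$ is the boundary map of the fibration over $Y$ whose fiber is the space of objects. On the class of $P_g$, it is thus the obstruction to lifting $\Sigma$ to a $2$-simplex of the $A_\infty$ nerve with all three edges $e_L$. By the definition of the nerve this is $[\mu^2_\Sigma(e_L,e_L)]$, up to inversion.

The map from the three punctured disk to $\Delta^2$ has degree one relative to the boundary. So this product counts sections of the fiber sum of $P_g$ with the trivial bundle. Stretch the neck of the fiber sum. The sphere contributes the Seidel element, inserted at an interior point of the disk. We get $\CO^0_L(S(g))^{\pm1}$. This last step is the known comparison of the relative and absolute Seidel elements \cite{HL,CC}.
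\end{proof}

\section{Torus actions and positive characteristic}
\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $T$ be the torus, of rank $r$, and let $b=\dim H^*(M)$. Let $P$ be the associated fibration over $X=(\CP^b)^r\subset BT$. In all three cases $H^*_T(M)$ is free over $H^*(BT)$. So $H^*(P)$ is free of rank $b$ over $H^*(X)$.

Suppose that $F_P$ is null-concordant. By \eqref{eq:const},
\[
HH^*(F_P)\cong H^*(X)\otimes HH^*(\Fuk(M)),
\]
and $\kappa(F_P)$ lies in the second factor. So does $W$, as it is a combination of idempotents. We normalize the isomorphism to be the identity at a vertex. Theorem \ref{thm:CO} gives
\begin{equation}\label{eq:cconst}
\CO_P(c)=1\otimes\CO(c_1(M)).
\end{equation}

In cases (1) and (2), let $\chi\in H^*(X)$ be the determinant of quantum multiplication by $c-W(L)$. By Cayley--Hamilton, $\chi$ lies in the ideal of $QH(P)$ generated by $c-W(L)$. By \eqref{eq:cconst}, this ideal is killed by the $H^*(X)$-algebra map $QH(P)\to H^*(X)\otimes HF(L,L)$. Since $HF(L,L)\ne0$, we get $\chi=0$.

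On the other hand, the degree $2b$ part of $\chi$ is the determinant of the cup product with $c$. By localization this is
\[
\prod_Z c_Z^{\,\dim H^*(Z)},
\]
where $Z$ runs over the fixed components and $c_Z\in H^2(BT)$ is the sum of the weights at $Z$. In the toric case the identity holds over $\Z$. Each $c_Z$ is then the sum of a basis of the weight lattice, so is non-zero over every field. In case (2) it is non-zero by hypothesis. As $H^{2b}(BT)=H^{2b}(X)$, we get $\chi\ne0$, a contradiction. For a flag variety the $c_Z$ are the Weyl translates of the non-zero anticanonical weight, so case (2) applies.

In case (3), $\CO_P$ is a map of free $H^*(X)$-modules, injective modulo the nilpotent ideal $H^{>0}(X)$. So it is injective. Let $f$ be the characteristic polynomial of $c_1(M)$ on $QH(M)$. By \eqref{eq:cconst}, $f(c)=0$ in $QH(P)$. The top degree part says that $c^b=0$ for the cup product. Restrict to the section given by a maximum of the moment map. There the non-zero weights all have the same sign, so $c$ restricts to a non-zero class in $H^2(\CP^b)$. Its $b$th power is non-zero, a contradiction.
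\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Take $M=S^2$ and $k=\mathbb F_p$, so that $R=k\times k$. Equation \eqref{eq:rel} holds for $SU(2)$ bundles over this field too. For the generating $SU(2)$ bundle over $S^4$ it gives $\lambda_2=\pm(1,-1)\ne0$. By \eqref{eq:kl}, the map $f:BSU(2)\to\widetilde Y$ sends a generator of $\pi_4$ to a non-zero element $a\in R$.

The dg algebra $CC^*(\cC)$ has separable cohomology $R$, so it is formal. Hence homotopy classes of maps from a complex $Z$ to $\Omega^2\widetilde Y=GL_1CC^*(\cC)$ form the group of units of $\prod_jH^{2j}(Z;R)$.

The Pontryagin ring of $\Omega^2BSU(2)=\Omega S^3$ is $\Z[y]$, with $y$ of degree $2$. Let $x_j$ be the cohomology class dual to $y^j$. The map $\Omega^2f$ corresponds to a class $\sum a_jx_j$ with $a_0=1$ and $a_1=a$. It is a loop map, so $a_{i+j}=a_ia_j$. Thus $a_p=a^p$, which is non-zero because $R$ is reduced.

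Let $B\to\Omega S^3$ be the circle bundle with Euler class $x_1$. It is $2$-connected. Since $x_1x_{p-1}=p\,x_p$, the Gysin sequence shows that $x_p$ is non-zero in $H^{2p}(B;\mathbb F_p)$. Let $Z$ be the $2p$-skeleton of a CW model of $B$ with finite skeleta. Then $x_p$ is still non-zero on $Z$. So the composite $Z\to\Omega S^3\to\Omega^2\widetilde Y$ is essential, and so is its adjoint
\[
\Sigma^2Z\to BSU(2)\to\widetilde Y .
\]
Let $X$ be a compact manifold homotopy equivalent to $\Sigma^2Z$, and let $P$ be the resulting fibration. By Lemma \ref{lem:conc}, $F_{P,\mathbb F_p}$ is not null-concordant.

The space $X$ is $4$-connected. So $S(P)$ is trivial and $c_2=0$, and \eqref{eq:rel} gives $\lambda_j(P)=0$ for $j\ge1$. Finally, $F_{P,\Q}$ is null-concordant by Theorem \ref{thm:sphere}.
\end{proof}

\appendix
\section{Concordance and homotopy}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:conc}]
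The classifying map of a concordance is a homotopy. Conversely, suppose that $cl(F_0)\simeq cl(F_1)$. By rectification there are natural quasi-equivalences
\[
UF_0\leftarrow Q\to G\leftarrow UF_1,
\]
with $Q$ cofibrant and $G$ fibrant in the projective model structure on diagrams. Choose a cylinder $Q\sqcup Q\to\mathrm{Cyl}(Q)$. Let $D$ be its pushout along the weak equivalence $Q\sqcup Q\to UF_0\sqcup G$. By left properness, $\mathrm{Cyl}(Q)\to D$ is a weak equivalence. Hence so are $UF_0\to D$ and $G\to D$, and we obtain natural quasi-equivalences $F_0\to D\leftarrow F_1$.

Let $pr:X\times[0,1]\to X$ be the projection. For a simplex $\Sigma$ of $X\times[0,1]$ define
\[
\widetilde F(\Sigma)=\begin{cases}F_i(pr\circ\Sigma)&\text{if $\Sigma$ lies in $X\times\{i\}$, $i=0,1$},\\ D(pr\circ\Sigma)&\text{otherwise.}\end{cases}
\]
If $\Sigma'\to\Sigma$ is a morphism and $\Sigma$ lies in an end, then $\Sigma'$ lies in the same end. So the maps $F_i\to D$ make $\widetilde F$ a functor, and it is the required concordance.
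\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A. Astashkevich and V. Sadov, \emph{Quantum cohomology of partial flag manifolds}, Comm. Math. Phys. 170 (1995).
\bibitem{Auroux} D. Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007).
\bibitem{BC1} P. Biran and O. Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.
\bibitem{BC2} P. Biran and O. Cornea, \emph{Lagrangian topology and enumerative geometry}, Geom. Topol. 16 (2012).
\bibitem{CLT} A. C\u{a}ld\u{a}raru, S. Li and J. Tu, \emph{Categorical primitive forms and Gromov--Witten invariants of $A_n$ singularities}, Int. Math. Res. Not. (2021).
\bibitem{COS} A. Canonaco, M. Ornaghi and P. Stellari, \emph{Localizations of the categories of $A_\infty$ categories and internal Homs over a ring}, arXiv:2404.06610.
\bibitem{CC} F. Charette and O. Cornea, \emph{Categorification of Seidel's representation}, Israel J. Math. 211 (2016).
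\bibitem{Cho} C.-H. Cho, \emph{Products of Floer cohomology of torus fibers in toric Fano manifolds}, Comm. Math. Phys. 260 (2005).
\bibitem{Chow} C. H. Chow, \emph{Quantum characteristic classes, moment correspondences and the Hamiltonian groups of coadjoint orbits}, arXiv:2107.08576.
\bibitem{Cotti} G. Cotti, \emph{Fiberwise Gromov--Witten theory, quantum spectra of flag bundles, and prime factorization of integers}, arXiv:2510.05500.
\bibitem{DW} A. Dold and H. Whitney, \emph{Classification of oriented sphere bundles over a $4$-complex}, Ann. of Math. 69 (1959).
\bibitem{Dyck} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).
\bibitem{GS} M. Gerstenhaber and S. D. Schack, \emph{On the deformation of algebra morphisms and diagrams}, Trans. Amer. Math. Soc. 279 (1983).
\bibitem{HL} S. Hu and F. Lalonde, \emph{A relative Seidel morphism and the Albers map}, Trans. Amer. Math. Soc. 362 (2010).
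\bibitem{Hugtenburg} K. Hugtenburg, \emph{The cyclic open-closed map, u-connections and R-matrices}, arXiv:2205.13436.
\bibitem{Kim} Y. Kim, \emph{Calabi--Yau dimensions of monotone Fukaya summands from infinitesimal gradings}, arXiv:2611.23163.
\bibitem{Lu} P. Lu, \emph{A rigorous definition of fiberwise quantum cohomology and equivariant quantum cohomology}, Comm. Anal. Geom. 6 (1998).
\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{McDuff} D. McDuff, \emph{Quantum homology of fibrations over $S^2$}, Internat. J. Math. 11 (2000).
\bibitem{MS} G. Moore and G. Segal, \emph{D-branes and K-theory in 2D topological field theory}, arXiv:hep-th/0609042.
\bibitem{OT} Y.-G. Oh and H. L. Tanaka, \emph{Continuous and coherent actions on wrapped Fukaya categories}, arXiv:1911.00349.
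\bibitem{SavQC} Y. Savelyev, \emph{Quantum characteristic classes and the Hofer metric}, Geom. Topol. 12 (2008).
\bibitem{SavI} Y. Savelyev, \emph{Global Fukaya category I}, Int. Math. Res. Not. (2023), 18302--18386.
\bibitem{SavII} Y. Savelyev, \emph{Global Fukaya category II: applications}, arXiv:2505.19362.
\bibitem{Seidel} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).
\bibitem{Sheridan} N. Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES 123 (2016).
\bibitem{Teleman} C. Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the ICM 2014, arXiv:1404.6305.
\bibitem{Toen} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007), 615--667.
\end{thebibliography}
\end{document}
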